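\documentclass{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Superspecial curves of genus $4$, $5$ or $6$]
{Superspecial curves of genus $4$, $5$ or $6$ in every characteristic $p\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every prime $p\geq 5$ there is a superspecial
curve of genus $4$, $5$ or $6$ in characteristic $p$. The curve can
be chosen to attain the Hasse-Weil upper bound over $\F_{p^2}$.
\end{abstract}

\maketitle

\section{Introduction}

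Let $p$ be a prime and let $k$ be an algebraic closure of $\F_p$. A
smooth projective curve over $k$ is called superspecial if its
Jacobian is isomorphic to a product of supersingular elliptic
curves. A curve of genus $g$ over $\F_{p^2}$ is called maximal if it
has $p^2+1+2gp$ rational points, the largest number allowed by
Weil's bound.

In genus at most three, every indecomposable principally polarized
abelian variety is a Jacobian, and superspecial curves are known to
exist for all $p\geq 5$ (cf.\ \cite{IKO}, \cite{Oo}, \cite{Ib}).

From genus four on, Jacobians fill a proper subvariety of the moduli
space, and nothing forces it to contain an indecomposable
superspecial point. Ekedahl \cite{Ek} proved that a superspecial
curve has genus at most $p(p-1)/2$, which excludes $p=2,3$, and
asked about genus $4$ and $5$ for the other primes. Kudo and
Harashita \cite{KH} showed that genus $4$ does not occur for $p=7$.
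It does occur if $p\equiv 5\pmod 6$ \cite{KHH} or $p\equiv 4\pmod 5$
\cite{Zh}. By computer searches, superspecial curves of genus $4$
have been found for $7<p<10^6$, and of genus $5$ and $6$ for
$13<p<10^5$ (cf.\ \cite{KHH}, \cite{Oh}). None of these results
bounds, independently of $p$, the least genus greater than three of
a superspecial curve.

In this paper we give such a bound. We prove in Theorem \ref{main}
that for every $p\geq 5$ there is a superspecial curve of genus $4$,
$5$ or $6$, and that it has a maximal model over $\F_{p^2}$. The
genus that we obtain depends on the class of $p$ modulo $24$. We do
not answer Ekedahl's question for a fixed genus.

The usual source of superspecial curves is the reduction of curves
with complex multiplication. No finite list of these can serve for
all $p$, because they all have ordinary reduction at the large
primes which split completely in their fields of multiplication.
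Four such curves, treated in Sections 2 and 4, account for the
primes $p\not\equiv 1\pmod 8$. For the remaining primes we use, in
Section 3, the family of hyperelliptic curves of genus four with an
action of the quaternion group. Taniguchi, Ohashi and Takagi
\cite{TOT} observed by computer that this family has superspecial
members when $p\equiv\pm 1\pmod 8$, and conjectured their number. We
prove that it has one whenever $p\equiv 1\pmod 8$.

\section{The Cartier operator on some cyclic covers}

From now on $p$ is odd, and an affine equation stands for the smooth
projective model of the curve. We fix $i\in k$ with $i^2=-1$. For a
curve $C/k$ of genus $g$, let $a(C)$ be the dimension of the kernel
of the Cartier operator on $H^0(C,\Omega^1)$. We shall use the
following known facts.

\begin{enumerate}

\item[(A)] The curve $C$ is ordinary if and only if $a(C)=0$, and
superspecial if and only if $a(C)=g$ \cite[Theorem 4.1]{Ny}. The
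Cartier operator is $p^{-1}$-linear and commutes with pull-back.
Hence, if $D\ra C$ is a separable cover and $D$ is superspecial, so
is $C$.

\item[(B)] If $C$ is given by $y^2=f(x)$ with $f$ square-free, then
$g-a(C)$ is the rank of the matrix $(c_{rp-s})_{1\leq r,s\leq g}$,
where $f^{(p-1)/2}=\sum c_nx^n$ (cf.\ \cite{Yu}).

\item[(C)] A superspecial curve of genus $g\geq 2$ has a model over
$\F_{p^2}$ whose Jacobian has Frobenius endomorphism
$\varepsilon p$, with $\varepsilon=\pm 1$ \cite[p.\ 166]{Ek}.

\end{enumerate}

The model in (C) is maximal if and only if $\varepsilon=-1$. All
automorphisms of the curve are defined over $\F_{p^2}$ on this
model, because $\Aut(C)$ acts faithfully on $\Jac(C)$ and commutes
with $\varepsilon p$. For a hyperelliptic curve the quadratic twist
changes $\varepsilon$, so that a superspecial hyperelliptic curve
always has a maximal model.

The first lemma is well known; part (ii) is contained in \cite{Va}.

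\begin{lema}\label{hyp}
Let $g\geq 1$ and let $X_g$ be the curve $y^2=x^{2g+1}-x$.
\begin{enumerate}
\item[(i)] If $p\equiv 1\pmod{4g}$, then $X_g$ is ordinary.
\item[(ii)] If $p\equiv 2g+1\pmod{4g}$, then $X_g$ is superspecial.
\end{enumerate}
\end{lema}

\noindent {\bf Proof.} In both cases $p\equiv 1\pmod{2g}$, and $X_g$
has genus $g$. Put $m=(p-1)/2$. The coefficient $c_n$ of
$x^m(x^{2g}-1)^m$ is nonzero exactly when $n=m+2gl$ for an integer
$0\leq l\leq m$. Thus $c_{rp-s}\neq 0$ implies
$r-s\equiv m\pmod{2g}$, while $|r-s|<g$.

In case (ii) we have $m\equiv g\pmod{2g}$ and the matrix in (B) is
zero. In case (i) we have $m\equiv 0\pmod{2g}$ and the matrix is
diagonal. Its $r$-th diagonal entry corresponds to $l=(2r-1)m/(2g)$,
which is an integer between $0$ and $m$, and so it does not vanish.
$\Box$

\vskip 0.3cm

In the next statement, superspeciality is checked by the argument on
characters which is customary for quotients of Fermat curves (cf.\
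\cite{KW}).

\begin{prop}\label{nineteen}
If $p\equiv 19\pmod{24}$, the curve
$$
C:\ y^4=x(x^2-3)(x+2)^2
$$
is superspecial of genus four and has a maximal model over
$\F_{p^2}$.
\end{prop}

\noindent {\bf Proof.} The cover $x:C\ra\PP^1$ is totally ramified
over $\infty$ and over the three roots $e_1,e_2,e_3$ of $x(x^2-3)$,
and it has two points over $-2$. Therefore $2g-2=-8+12+2$ and $g=4$.

Consider the curve $D: v^4=u^3(u^6+1)$. The function $u$ has eight
points of total ramification and no other ramification, so $D$ has
genus $9$. If we put
$$
x=u+\frac 1u\,,\qquad y=\frac{v(u+1)}{u^2}\,,
$$
then $x(x^2-3)=(u^6+1)/u^3$ and $x+2=(u+1)^2/u$. These formulas thus
define a double cover $D\ra C$.

At the point of $D$ over $u=0$ the functions $u,v$ have orders
$4,3$, and at the point over $u=\infty$ they have orders $-4,-9$.
Consequently, the differentials
$$
u^{r-1}\frac{du}{v^s}\,,\qquad 1\leq s\leq 3\,,\quad 3s<4r<9s\,,
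$$
are regular. They are linearly independent and there are nine of
them, so they form a basis of $H^0(D,\Omega^1)$. Let $\zeta\in k$ be
a primitive $24$-th root of unity. The automorphism
$(u,v)\mapsto(\zeta^4u,\zeta^3v)$ multiplies them by
$\zeta^{4r-3s}$, and the exponents $4r-3s$ form the set
$$
S=\{1,2,3,5,6,7,10,11,15\}\subset\Z/24\Z\,.
$$
The Cartier operator sends the eigenspace with exponent $ph$ to the
one with exponent $h$. Since
$$
19\cdot S=\{19,14,9,23,18,13,22,17,21\}
$$
is disjoint from $S$, the operator is zero. By (A), both $D$ and $C$
are superspecial.

It remains to show that $\varepsilon=-1$ for the model of $C$ given
by (C). Let $\phi$ be its Frobenius morphism. The automorphism
$\sigma:(x,y)\mapsto(x,iy)$ has four fixed points, namely the points
$P_j$ over $e_j$ and the point $P_\infty$ over $\infty$. The function
$y$ is a local parameter at each $P_j$, and $x/y$ is one at
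$P_\infty$. Hence $\sigma$ acts by $i$ on the cotangent space at
$P_j$ and by $-i$ on the cotangent space at $P_\infty$. As $\sigma$
and $i$ are defined over $\F_{p^2}$, we get
$\phi(P_\infty)=P_\infty$ and $\phi(P_1)=P_j$ for some $j\leq 3$.

The divisor of $x-e_1$ is $4(P_1-P_\infty)$, and $p\equiv -1\pmod 4$.
If $\varepsilon$ were equal to $1$, we would have
$$
P_j-P_\infty\sim p\,(P_1-P_\infty)\sim P_\infty-P_1\,,
$$
and there would be a function with polar divisor $2P_\infty$. Now,
$C/\langle\sigma^2\rangle$ is the elliptic curve $w^2=x(x^2-3)$ and
the quotient map is ramified at $P_\infty$. The pull-back of $dx/w$
is then a regular differential with a simple zero at $P_\infty$. Its
product with the above function would have a single pole, of order
one, contrary to the residue theorem. $\Box$

\section{Curves of genus four with an action of the quaternion group}

Let $Q_8$ be the quaternion group of order $8$ and let $z$ be its
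element of order two. The following result rests on the invariance
of the parity of the intersection of two maximal isotropic
subspaces, which is the principle used by Mumford \cite{Mu} for
theta characteristics.

\begin{prop}\label{parity}
Let $T$ be a smooth connected variety over $k$ and let
$\mathcal X\ra T$ be a smooth projective family of hyperelliptic
curves. Assume that $Q_8$ acts on $\mathcal X$ over $T$ and that $z$
acts as the hyperelliptic involution. Then the class of
$a(\mathcal X_t)$ modulo $4$ does not depend on $t\in T(k)$.
\end{prop}

\noindent {\bf Proof.} The vector bundle
$\mathcal H=H^1_{dR}(\mathcal X/T)$ carries the cup product, a
perfect alternating pairing which is invariant under $Q_8$. The
Hodge filtration and the conjugate filtration provide two
$Q_8$-stable Lagrangian subbundles $\mathcal F$ and $\mathcal F'$,
whose formation commutes with base change (cf.\ \cite[\S 2]{Ka}).
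The fibre $\mathcal F_t$ is the space of regular differentials on
$\mathcal X_t$, and $\mathcal F_t\cap\mathcal F'_t$ consists of those
which are locally exact. This is the kernel of the Cartier operator,
so
$$
a(\mathcal X_t)=\dim(\mathcal F_t\cap\mathcal F'_t)\,.
$$

The element $z$ acts as $-1$ on $\mathcal H$, and
$k[Q_8]/(z+1)\simeq M_2(k)$ because $p\neq 2$. Let $W$ be the simple
module of this algebra. Then
$$
\mathcal H=W\otimes\mathcal U\,,\qquad
\mathcal F=W\otimes\mathcal L\,,\qquad
\mathcal F'=W\otimes\mathcal L'\,,
$$
where $\mathcal U=\Hom_{Q_8}(W,\mathcal H)$ and $\mathcal L$,
$\mathcal L'$ are subbundles of $\mathcal U$ of half its rank. Up to
a scalar, the determinant is the only $Q_8$-invariant bilinear form
on $W$. The cup product is therefore the tensor product of this form
with a perfect pairing on $\mathcal U$. The latter is symmetric,
since the other two are alternating, and $\mathcal L$, $\mathcal L'$
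are maximal isotropic for it.

The scheme of maximal isotropic subspaces of $\mathcal U$ is,
locally for the \'etale topology, a disjoint union of two families.
Two subspaces belong to the same family if and only if their
intersection has even codimension in each of them. Hence the parity
of $\dim(\mathcal L_t\cap\mathcal L'_t)$ is constant on $T$ (cf.\
\cite{Mu}). The statement follows, because
$a(\mathcal X_t)=2\dim(\mathcal L_t\cap\mathcal L'_t)$. $\Box$

\vskip 0.3cm

Put $\Sigma=\{0,\infty,\pm 1,\pm i\}$ and $T=\PP^1\setminus\Sigma$.
For $t\in T$, the equation
\begin{equation}\label{family}
H_t:\ y^2=x(x^4-1)(x^2-t^2)(t^2x^2-1)
\end{equation}
defines a hyperelliptic curve of genus four, whose set of branch
points is $B_t=\Sigma\cup\{\pm t,\pm 1/t\}$. It has the automorphisms
$$
\alpha:(x,y)\mapsto(-x,iy)\,,\qquad
\beta:(x,y)\mapsto(1/x,\,iy/x^5)\,.
$$
Each of $\alpha^2$, $\beta^2$ and $\alpha\beta\alpha^{-1}\beta^{-1}$
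is the hyperelliptic involution. Thus
$\langle\alpha,\beta\rangle\simeq Q_8$ and Proposition \ref{parity}
applies to this family.

\begin{teor}\label{quat}
If $p\equiv 1\pmod 8$, there is $t\in T(k)$ such that $H_t$ is
superspecial.
\end{teor}

\noindent {\bf Proof.} We proceed in three steps.

\vskip 0.3cm {\em Step 1: Every member is ordinary or superspecial.}

When $t^4=-1$, the right hand side of (\ref{family}) is
$t^2(x^9-x)$, so that $H_t\simeq X_4$. By Lemma \ref{hyp},
$a(X_4)=0$ if $p\equiv 1\pmod{16}$ and $a(X_4)=4$ if
$p\equiv 9\pmod{16}$. In either case, Proposition \ref{parity} gives
$a(H_t)\in\{0,4\}$ for all $t\in T(k)$. It suffices, then, to find a
member which is not ordinary.

\vskip 0.3cm {\em Step 2: The degenerate members.}

We claim that, at every point of $\Sigma$, the stable reduction of
the family is of compact type, with Jacobian
$\Jac(X_2)\times X_1\times X_1$.

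The group of M\"obius transformations generated by $x\mapsto ix$ and
$x\mapsto(1-x)/(1+x)$ permutes $\Sigma$ transitively and normalizes
the group $\{x\mapsto\pm x^{\pm 1}\}$. Its elements $\gamma$
therefore satisfy $\gamma(B_t)=B_{\gamma(t)}$, and it is enough to
treat the point $t=0$.

We work over $k((t^{1/2}))$. Equation (\ref{family}) reduces to
$y^2=-x^3(x^4-1)$, which is birational to $X_2$. The substitution
$x=tX$, $y=t^{3/2}Y$ turns (\ref{family}) into
$$
Y^2=X(t^4X^4-1)(X^2-1)(t^4X^2-1)\,,
$$
which reduces to $X_1$. Applying $\beta$ to this model gives a third
one, which also reduces to $X_1$. The three special fibres are
integral, and they remain so after any finite extension of the base
field. They define distinct valuations of the function field, since
$x$ has the valuation of $1$, $t$ and $1/t$, respectively.

A divisorial valuation centred at a closed point of a stable model
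has a rational residue curve, because the singularities of such a
model are resolved by chains of rational curves. So the three curves
$X_2$, $X_1$, $X_1$ are normalizations of components of the stable
fibre. Their genera add up to $4$. Hence the dual graph of the fibre
is a tree and no other component has positive genus. This proves the
claim.

By Lemma \ref{hyp}, $X_1$ and $X_2$ are ordinary. The Jacobians of
all the degenerate members are thus ordinary abelian varieties.

\vskip 0.3cm {\em Step 3: The Hasse invariant.}

We conclude by Raynaud's argument on complete families of ordinary
abelian varieties. Choose a finite cover $Z\ra\PP^1$, with $Z$ a
smooth complete connected curve, over which (\ref{family}) extends
to a family of stable curves. By Step 2, its relative Jacobian is a
principally polarized abelian scheme $\mathcal J\ra Z$. Let $\omega$
be the determinant of the Hodge bundle of $\mathcal J$.

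Assume that $H_t$ is ordinary for all $t\in T(k)$. Then all fibres of
$\mathcal J$ are ordinary, and the Hasse invariant is a nowhere
vanishing section of $\omega^{\otimes(p-1)}$. In particular,
$\deg\omega=0$. Since the determinant of the Hodge bundle is ample on
the moduli space $\mathcal A_4$ \cite[Chapter V, \S 2]{FC}, the map
$Z\ra\mathcal A_4$ is constant. This is impossible: the theta divisor
is irreducible on the fibres over $T$ and reducible on the fibres
over $\Sigma$. $\Box$

\begin{remark}
Over the complex numbers, the Jacobians of the curves $H_t$ sweep out
a Shimura curve; it is one of the families listed in \cite{FGP}. This
explains why a single equation in $t$ can make the whole Cartier
operator vanish. The proof above does not use this fact.
\end{remark}

\section{Superspecial curves in every characteristic}

\begin{teor}\label{main}
There is a superspecial curve of genus $4$, $5$ or $6$ in
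characteristic $p$ if and only if $p\geq 5$. More precisely, every
prime $p\geq 5$ satisfies one of the conditions in the following
table, and the corresponding curve is superspecial of genus $g$ and
has a maximal model over $\F_{p^2}$:
$$
\begin{array}{|l|c|l|}
\hline
p & g & C \\
\hline
p\equiv 1 \pmod 8 & 4 & y^2=x(x^4-1)(x^2-t^2)(t^2x^2-1),
\text{ for some } t \\
\hline
p\equiv 7 \pmod 8 & 5 & y^4=x^2(x^4+1) \\
\hline
p\equiv 5 \pmod 6 & 4 & y^3=x^6+1 \\
\hline
p\equiv 13 \pmod{24} & 6 & y^2=x^{13}-x \\
\hline
p\equiv 19 \pmod{24} & 4 & y^4=x(x^2-3)(x+2)^2 \\
\hline
\end{array}
$$
\end{teor}

\noindent {\bf Proof.} For $p\leq 3$, a superspecial curve has genus
at most $3$ by \cite[Theorem 1.1]{Ek}. Let $p\geq 5$. Modulo $24$,
the first row contains the classes $1$ and $17$, the second $7$ and
$23$, and the third $5$ and $11$. With the last two rows, these are
all the invertible classes.

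The curve in the first row is superspecial by Theorem \ref{quat},
and the one in the fourth row by Lemma \ref{hyp} with $g=6$. Both are
hyperelliptic and hence have maximal models. The last row is
Proposition \ref{nineteen}.

The other two rows are classical. The cover $y^3=x^6+1$ of the
$x$-line has six branch points and genus $4$. The cover
$y^4=x^2(x^4+1)$ is totally ramified over the four roots of $x^4+1$
and has two points over each of $0$ and $\infty$, so its genus is
$5$. They are dominated over $\F_{p^2}$ by the Hermitian curve
$V^{p+1}=U^{p+1}+1$, through
$$
(x,y)=(U^{r},V^{2r})\ \text{ if } p+1=6r\,,\qquad
(x,y)=(U^{2r},U^rV^{2r})\ \text{ if } p+1=8r\,,
$$
respectively. Both maps are separable, as $dx\neq 0$ on the Hermitian
curve. That curve is superspecial and maximal (cf.\ \cite{Ek}). By
(A), the two quotients are superspecial. They are maximal because
their Jacobians are isogeny factors over $\F_{p^2}$ of an abelian
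variety with Frobenius endomorphism $-p$. $\Box$

\begin{remark}
No single one of the three genera serves for all $p\geq 5$. Genus $4$
does not occur for $p=7$ \cite{KH}, and genera $5$ and $6$ do not
occur for $p=5$ (cf.\ \cite[\S 1]{Oh}). Genus $6$ is used above only
for $p\equiv 13\pmod{24}$. The computations of \cite{KHH} and
\cite{Oh} suggest that genus $4$ suffices for all $p>7$, but we have
not been able to prove this.
\end{remark}

\end{document}
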